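# Closed connection formulas for all rigid Fuchsian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yokoyama related the connection coefficients of an Okubo system to those of a system of half the rank. For rigid systems we obtain closed formulas. Choose exponents at any of the singular points, with total multiplicity equal to the rank. We prove that the determinant of the corresponding local solutions is an explicit product of gamma functions and powers. Multiplicities, Jordan forms and the number of singular points are arbitrary. This evaluates every minor of a connection matrix formed from whole generalized eigenspaces. We also determine the gamma factors of Oshima's generalized connection coefficients for every rigid scalar equation.

## 1. Results

### 1.1 Previous work

Yokoyama [Y] expresses connection coefficients of an extended Okubo system through data of the underlying system. He assumes diagonalizable residues and no three collinear singular points. His formulas omit the holomorphic local solutions, and they involve values of the underlying solutions at an ordinary point, which the recursion does not supply.

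The strongest closed formulas I know are the following.

* Okubo's formula [Ok] (see [Ko, I, Theorem 1.1]) gives one determinant for an Okubo system, that of all the non-holomorphic solutions.
* Oshima [O1], [O2, §14] gives the connection coefficient of any rigid scalar equation between two exponents of **multiplicity one**.
* Konnai [Ko] gives block recursions under middle convolution, which leave some blocks undetermined. He evaluates the coefficients for the families in Yokoyama's list, whose nonzero exponents at finite points are simple.

For higher multiplicities, Oshima defines *generalized connection coefficients* as determinants of blocks of the connection matrix [O2, Definition 14.17]. He proposes a procedure for writing them as gamma products, but does not carry it out in general.

We evaluate these determinants for all rigid spectral types, and also determinants that involve any number of singular points at once.

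### 1.2 Notation

Let $V=\mathbb C^n$, $n\ge2$, and consider
$$y'=\sum_{i=1}^p\frac{A_i}{x-t_i}\,y,\qquad t_0=\infty,\quad A_0=-\sum_{i=1}^pA_i .$$
Assume that the tuple $A=(A_0,\dots,A_p)$ is irreducible.

Describe $A_i$ by a list of pairs $(\lambda_{ik},m_{ik})$. For each eigenvalue $c$ and each $h\ge1$, the list contains $c$ paired with the number of Jordan blocks of eigenvalue $c$ and size at least $h$, if this number is nonzero. Order the list so that $m_{i1}\ge m_{i2}\ge\cdots$. For diagonalizable $A_i$ these are the eigenvalues and their multiplicities.

Let $L$ be the lattice of integer arrays $\gamma=(\gamma_{ik})$, of the same shape as $m$, whose row sum $|\gamma|=\sum_k\gamma_{ik}$ is independent of $i$. Put
$$(\gamma,\gamma')=\sum_{i,k}\gamma_{ik}\gamma'_{ik}-(p-1)|\gamma||\gamma'|,\qquad \nu(\gamma)=\sum_{i,k}\nu_{ik}\gamma_{ik}$$
for any complex array $\nu$. Then $\lambda(m)=0$. We assume that $A$ is **rigid**, that is, $(m,m)=2$.

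Let $\delta_{ik}$ be the unit arrays. The vectors $\alpha_*=\sum_i\delta_{i1}$ and $\alpha_{ik}=\delta_{i,k+1}-\delta_{ik}$ are the simple roots of a star-shaped Kac–Moody root system in $L$, and $m$ is a positive real root [C1].

Katz's algorithm [Ka] reduces $m^{(0)}=m$ to $m^{(N)}=\alpha_*$ as follows. Let $\sigma_a$ be some $\alpha_{ik}$ with $(m^{(a-1)},\alpha_{ik})>0$ if there is one, and $\alpha_*$ otherwise. Let $s_a$ be the reflection in $\sigma_a$, and put $m^{(a)}=s_am^{(a-1)}$. Define
$$\beta_a=s_1\cdots s_{a-1}\sigma_a,\qquad d_a=(m,\beta_a)=(m^{(a-1)},\sigma_a)>0\qquad(1\le a\le N).$$

For each $i=1,\dots,p$, choose a set of eigenvalues of $A_i$, possibly empty. Let $I_i$ be the set of $k$ for which $\lambda_{ik}$ is chosen. Let $e_i$ be the corresponding spectral projector, $U_i=e_iV$, and $\Lambda_i=A_i|_{U_i}$. We require
$$\sum_i\dim U_i=n.$$
Choosing nothing at $\infty$ loses no generality, since we may apply a Möbius transformation and $A_0=0$ is allowed.

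Define an array $\theta$ by $\theta_{0k}=-1$, $\theta_{ik}=1$ for $k\in I_i$, and $\theta_{ik}=0$ otherwise. Then $\theta(m)=0$. Write $\theta_a=\theta(\beta_a)$ and $m_{ikl}=\min(m_{ik},m_{il})$. The symbols $\prod'$ and $\sum'$ run over triples $(i,k,l)$ with $k\in I_i$ and $l\notin I_i$. Put
$$\mathcal G_\theta(\lambda)=\frac{\prod'\Gamma(1+\lambda_{ik}-\lambda_{il})^{m_{ikl}}}{\prod_{a}\Gamma\bigl(1+\theta_a\lambda(\beta_a)\bigr)^{d_a}} .$$

Consider the condition
$$\lambda_{il}-\lambda_{ik}\notin\mathbb Z_{>0}\quad\text{for all } k\in I_i\text{ and all }l. \tag{1}$$
Under (1) there is a unique $H_i(x):U_i\to V$, holomorphic at $t_i$ and equal there to the inclusion, such that $H_i(x)(x-t_i)^{\Lambda_i}$ solves the system. Join $t_1,\dots,t_p$ to an ordinary point $x$ by simple arcs that meet only at $x$, and continue $H_i$ along the $i$-th arc.

### 1.3 The main theorem

**Theorem A.** *For every irreducible rigid system and every choice as above:*

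1. *Each $\theta_a$ is $0$, $1$ or $-1$.*
2. *We have $V=\bigoplus_iU_i$ and*
$$\det\sum_ie_i=\frac{\prod_{\theta_a\ne0}\bigl(\theta_a\lambda(\beta_a)\bigr)^{d_a}}{\prod'(\lambda_{ik}-\lambda_{il})^{m_{ikl}}}\ne0 .$$
3. *Let $\pi_i$ be the projectors of this direct sum. If* (1) *holds, then*
$$\det\sum_iH_i(x)\pi_i=\mathcal G_\theta(\lambda)\prod_{1\le i\ne j\le p}\Bigl(\frac{x-t_j}{t_i-t_j}\Bigr)^{\operatorname{tr}(\pi_iA_j)}. \tag{2}$$
*The $(i,j)$ factor is continued along the $i$-th arc from the value $1$ at $t_i$.*

In particular, the chosen local solutions form a basis exactly when no $\theta_a\lambda(\beta_a)$ is a negative integer.

**Corollary B.** *Suppose that neither $A_1$ nor $A_2$ has two eigenvalues differing by a nonzero integer. Let $Y_i=(1+O(x-t_i))(x-t_i)^{A_i}$ be the local fundamental solutions, and let $Y_1=Y_2C$ along a simple arc from $t_1$ to $t_2$ avoiding the other singular points. Let $e$ and $f$ be spectral projectors of $A_1$ and $A_2$ of equal rank. Take $e_1=e$, $e_2=1-f$ and all other $e_i=0$. Then $f:eV\to fV$ is invertible, and*
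$$\frac{\det(fC:eV\to fV)}{\det(f:eV\to fV)}=\mathcal G_\theta(\lambda)\,\frac{(t_2-t_1)^{\operatorname{tr}eA_1}}{(t_1-t_2)^{\operatorname{tr}fA_2}}\prod_{j\ge3}\Bigl(\frac{t_2-t_j}{t_1-t_j}\Bigr)^{\operatorname{tr}\pi_1A_j}.$$
*The branches are those used in $Y_1,Y_2$, and all logarithms are continued along the arc.*

*Proof.* We have $Y_1\pi_1+Y_2\pi_2=Y_2(C\pi_1+\pi_2)$. Since $\ker f=U_2=\ker\pi_1$, the map $f:eV\to fV$ is invertible and the left side of the formula equals $\det(C\pi_1+\pi_2)$. Compute $\det(Y_1\pi_1+Y_2\pi_2)$ by (2) and $\det Y_2$ by Liouville's formula. Then use $\pi_1+\pi_2=1$, $\operatorname{tr}\pi_1A_1=\operatorname{tr}eA_1$ and $\operatorname{tr}\pi_1A_2=\operatorname{tr}fA_2$. ∎

**Okubo systems.** Let $(x-\mathcal T)u'=\mathcal Au$ be irreducible and rigid, and normalized as in [Y]. Let $K,K'$ be equally large sets of coordinates belonging to $t_1,t_2$, each a union of full groups of equal exponents. The numerator on the left in Corollary B is then the $(K',K)$ minor of Yokoyama's matrix of connection coefficients. The denominator is $\det\mathcal A[K',K]/\det\mathcal A[K',K']$.

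The corollary applies equally to blocks that include the holomorphic solutions. After a Möbius transformation it also covers the blocks at $\infty$, with no unknown values of solutions.

**Example.** Take rank $5$ and $m=(221,221,221)$. Let the exponents be $a_k$ at $0$, $b_k$ at $1$ and $c_k$ at $\infty$, and use $1-x$ as the coordinate at $1$. The roots $\beta_a$ are:

* the eight nonnegative arrays with row sum $1$ supported on the first two columns;
* the array $(110,110,110)$;
* the six arrays obtained from the last by changing one row to $101$ or $011$.

For the $2\times2$ block from $a_1$ to $b_1$, the ratio in Corollary B is
$$\frac{\Gamma(1+a_1-a_2)^2\,\Gamma(1+a_1-a_3)\,\Gamma(1+b_2-b_1)^2\,\Gamma(1+b_3-b_1)}{\Gamma(1+u)\,\Gamma(1-v)\prod_{h=1,2}\Gamma(1+a_1+b_2+c_h)\,\Gamma(1-a_2-b_1-c_h)},$$
where $u=a_1+a_2+b_2+b_3+c_1+c_2$ and $v=a_2+a_3+b_1+b_2+c_1+c_2$.

The scalar version is Theorem C in §6.

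**Scope.** We assume rigidity, whereas Okubo's formula and Yokoyama's one-step relations hold without it. For a multiple exponent we evaluate determinants of whole blocks, not their individual entries.

**Method.** We combine a contiguity relation with a limit. This is Gauss's method for his summation theorem, and such shifts also underlie Okubo's formula and Oshima's proposal. The main point is that the required Schlesinger transformation is realized by the linear family $A_i+z\pi_i$. Its contiguity factor is $\det\sum e_i$, which we factor completely.

## 2. Roots

We use two known results.

**(CB)** [C1, Theorem 1], [C2, Theorem 1.5]. *Let conjugacy classes be described by pairs $(\nu_{ik},\gamma_{ik})$, with zero multiplicities allowed and $(\gamma,\gamma)=2$. They contain an irreducible tuple with sum $0$ if and only if $\gamma$ is a positive root, $\nu(\gamma)=0$, and $\gamma$ is not a sum of two or more positive roots on which $\nu$ vanishes. The tuple with sum $0$ is then unique up to conjugacy. The same holds for tuples with product $1$ and eigenvalues $e^{2\pi\sqrt{-1}\nu_{ik}}$, with vanishing replaced by integrality.*

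**(S)** Scott's inequality [S]. *Let $A,B$ be two tuples of diagonalizable matrices, both with sum $0$ or both with product $1$. Let their multiplicities be $\gamma,\gamma'$ with respect to the same lists of distinct eigenvalues. Then*
$$\dim\operatorname{Hom}(B,A)+\dim\operatorname{Hom}(A,B)\ge(\gamma,\gamma').$$

For the additive version, let $M$ be the space of linear maps from the space of $B$ to that of $A$, and put $\partial_i\phi=A_i\phi-\phi B_i$. Consider the complex $M\to\bigoplus_i\operatorname{im}\partial_i\to M$, whose second map is summation. Its Euler characteristic is $(\gamma,\gamma')$. Its outer cohomology groups are $\operatorname{Hom}(B,A)$ and the dual of $\operatorname{Hom}(A,B)$.

A positive root with positive row sum has nonnegative entries. The other positive roots are the *leg roots* $\delta_{il}-\delta_{ik}$, $k<l$ [C2, §1]. By our ordering, $(m,\gamma)\le0$ for every leg root $\gamma$. Since $(m,m)=2$, the group $L/\mathbb Zm$ is torsion-free.

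If some $\beta_a$ were negative, following $\sigma_a$ through the reflections would give $\beta_a=-\beta_b$ for some $b<a$. This contradicts $d_a,d_b>0$. Hence $w_a=s_a\cdots s_1$ is a reduced word. So $\beta_1,\dots,\beta_a$ are distinct, and they are exactly the positive roots that $w_a$ makes negative. Put $w=w_N$, so that $wm=\alpha_*$.

**Lemma 1.** *Let $\Omega$ be $\{0\}$ or $\mathbb Z$. Suppose $\nu(m)\in\Omega$, and that $a$ is the least index with $\nu(\beta_a)\in\Omega$. Then $m$ is a sum of two or more positive roots with $\nu$-values in $\Omega$, and $\beta_a$ is not.*

*Proof.* By minimality, $w_{a-1}$ preserves the sign of every root with $\nu$-value in $\Omega$. It sends $\beta_a$ to a simple root, so $\beta_a$ has no such decomposition. It sends the root $m-d_a\beta_a$ to $m^{(a)}>0$, so this root is positive. Thus $m=(m-d_a\beta_a)+\beta_a+\dots+\beta_a$ is a decomposition of the required kind. ∎

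**Lemma 2.** *If $\nu(m)=\nu'(m)=0$, then*
$$\sum_ad_a\,\nu(\beta_a)\nu'(\beta_a)=\sum_i\sum_{k<l}m_{il}(\nu_{ik}-\nu_{il})(\nu'_{ik}-\nu'_{il}).$$

*Proof.* By polarization we may take $\nu'=\nu$. For a linear form $\nu$ on $L$ and $\gamma\in\ker\nu$, put
$$F(\gamma,\nu)=\sum_i\sum_{k<l}\gamma_{il}\,\nu(\delta_{il}-\delta_{ik})^2 .$$
We claim that, for the reflection $s$ in a simple root $\sigma$,
$$F(\gamma,\nu)-F(s\gamma,\nu\circ s)=(\gamma,\sigma)\,\nu(\sigma)^2 .$$

For $\sigma=\alpha_{ik}$ the terms are permuted, except that the coefficient of $\nu(\sigma)^2$ changes from $\gamma_{i,k+1}$ to $\gamma_{ik}$. This gives the claim.

For $\sigma=\alpha_*$, put $u=\nu(\alpha_*)$ and $x_{il}=\nu(\delta_{il}-\delta_{i1})$ for $l\ge2$. The only change is $x_{il}\mapsto x_{il}+u$. From $\nu(\gamma)=0$ we get $\sum_{i,\,l\ge2}\gamma_{il}x_{il}=-|\gamma|u$. So the difference is $(2|\gamma|-\sum_{i,\,l\ge2}\gamma_{il})u^2=(\gamma,\alpha_*)u^2$.

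Now sum the claim along Katz's algorithm, and use $F(\alpha_*,\cdot)=0$. ∎

Applying this to $(\theta,\theta)$ and $(\theta,\lambda)$ gives
$$\sum_ad_a\theta_a^2=\sum\nolimits' m_{ikl},\qquad \sum_ad_a\theta_a\lambda(\beta_a)=\sum\nolimits' m_{ikl}(\lambda_{ik}-\lambda_{il}). \tag{3}$$

## 3. The shift

Fix $m$ and the index sets $I_i$. Call $\lambda$ **generic** if $\lambda(m)=0$ and $\lambda(\gamma)\notin\mathbb Q$ for all $\gamma\in L\setminus\mathbb Zm$. Generic arrays are dense in the hyperplane $\lambda(m)=0$, and they remain generic after adding an integer multiple of $\theta$. By (CB), each is realized by an irreducible tuple of diagonalizable matrices.

**Lemma 3.** *Consider a system with diagonalizable residues, multiplicities $m$ and exponents $\nu$, where $\nu_{ik}-\nu_{il}\notin\mathbb Z$ for $k\ne l$. Let $\gamma\in L$ be the multiplicities of a monodromy-invariant space of solutions. Then $\nu(\gamma)\in\mathbb Z_{\le0}$. If $V=\bigoplus U_i$, then also $\nu(\gamma)+\theta(\gamma)\le0$.*

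*Proof.* Let $\phi$ be a nonzero maximal minor of a basis of the subspace. The form $d\phi/\phi$ is rational. Its residue at $t_i$ lies in $\sum_k\gamma_{ik}\nu_{ik}+\mathbb Z_{\ge0}$, and its other residues are nonnegative integers. The residues sum to zero, which proves the first claim.

For the second, put $T=\sum t_i\pi_i$ and multiply the solutions by $x-T$. Since $t_i-T$ kills $U_i$, each local order $\nu_{ik}$ increases by at least $\theta_{ik}$. Apply the same argument. ∎

In particular, generic exponents give irreducible monodromy. **In the rest of §3 and in §4, $\lambda$ is generic.**

**Lemma 4.** $V=\bigoplus_iU_i$.

*Proof.* Let $\tilde A$ be a tuple with exponents $\lambda+\theta$ and multiplicities $m$. The two systems have irreducible monodromies with the same local conjugacy classes. By (CB) these are isomorphic. So a single-valued invertible matrix $G(x)$ on the punctured plane carries solutions of $A$ to solutions of $\tilde A$.

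Write the local fundamental solutions as $Y_i=P_i(x)(x-t_i)^{A_i}$ and $\tilde Y_i=\tilde P_i(x)(x-t_i)^{\tilde A_i}$, with $P_i(t_i)=\tilde P_i(t_i)=1$. Then $GY_i=\tilde Y_iS_i$ for a constant $S_i$ that intertwines the local monodromies. Hence $\tilde A_iS_i=S_i(A_i+e_i)$, and
$$G=\tilde P_i\,S_i\,(x-t_i)^{e_i}\,P_i^{-1}. \tag{4}$$
Thus $G$ is holomorphic at $t_i$, and $G(t_i)=S_i(1-e_i)$ has kernel $U_i$.

The same computation at $\infty$ gives $G=x(S_0+O(1/x))$ with $S_0$ invertible. Therefore $G=S_0(x-T)$ for a constant matrix $T$, and $U_i=\ker(t_i-T)$. Eigenspaces for distinct eigenvalues are independent, and their dimensions add up to $n$. So $V=\bigoplus U_i$ and $T=\sum t_i\pi_i$. ∎

Define a tuple $A(z)$ with sum zero by
$$A_i(z)=A_i+z\pi_i\quad(i\ge1),\qquad A_0(z)=A_0-z.$$
For $i\ge 1$ the matrix $A_i(z)$ acts on $U_i$ as $\Lambda_i+z$ and on $V/U_i$ as $A_i$. So $A(z)$ has exponents $\lambda+z\theta$. Whenever these are distinct within each row, $A(z)$ is diagonalizable with multiplicities $m$.

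In that case let $e_i(z)$ be the spectral projector of $A_i(z)$ onto $U_i$, and put
$$\kappa(z)=\det\sum_ie_i(z).$$
For integers $z\ge0$, let $H_i^{(z)}$ be the function $H_i$ for $A(z)$, and put $D_z(x)=\det\sum_iH_i^{(z)}(x)\pi_i$.

**Lemma 5.** $D_z=\kappa(z+1)D_{z+1}$.

*Proof.* Since $\lambda+z\theta$ is generic, it suffices to treat $z=0$. Take $\tilde A=A(1)$ in the preceding proof. Then $S_iU_i=U_i$, and (4) gives
$$GH_i=(x-t_i)H_i^{(1)}S_i\quad\text{on }U_i. \tag{5}$$
With $S=\sum_{i\ge1}S_i\pi_i$, this yields
$$S_0(x-T)\sum_iH_i\pi_i=\Bigl(\sum_iH_i^{(1)}\pi_i\Bigr)(x-T)S.$$
Hence $D_0=D_1\det S/\det S_0$.

The image of $G(t_i)$ is $\ker e_i(1)$ by (4). It is also $S_0(\ker\pi_i)$, because $G=S_0(x-T)$. So $e_i(1)S_0$ vanishes on $\ker\pi_i$. Differentiating (5) at $t_i$ and applying $e_i(1)$ shows that $e_i(1)S_0=S_i$ on $U_i$. Thus $e_i(1)S_0=S_i\pi_i$. Summing over $i$ gives $\kappa(1)\det S_0=\det S$. ∎

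## 4. Factoring $\kappa$

**Lemma 6.** $|\theta_a|\le1$ *for all $a$.*

*Proof.* Suppose $h=\theta_a$ has $|h|\ge2$. Put $z=-\lambda(\beta_a)/h-1/|h|$ and $\nu=\lambda+z\theta$. Then
$$\nu(\gamma)=\frac1h\,\lambda\bigl(h\gamma-\theta(\gamma)\beta_a\bigr)-\frac{\theta(\gamma)}{|h|}.$$

Let $\gamma\in L\setminus\mathbb Zm$ satisfy $\nu(\gamma)\in\mathbb Z$. By genericity, $h\gamma-\theta(\gamma)\beta_a\in\mathbb Zm$. Hence $\theta(\gamma)\ne0$ and $\nu(\gamma)=-\theta(\gamma)/|h|$. This has two consequences.

First, $|\theta(\gamma)|\ge2$, so $\gamma$ is not a leg root. Thus $A(z)$ satisfies the hypotheses of Lemma 3.

Second, $\nu(\gamma)$ and $\nu(\gamma)+\theta(\gamma)$ are nonzero and have opposite signs. By Lemma 3, the monodromy of $A(z)$ is therefore irreducible.

But $\nu(\beta_a)=\pm1$. By Lemma 1 and (CB), there is no irreducible representation with these local monodromies. This is a contradiction. ∎

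**Lemma 7.** *Suppose $\theta_a\neq0$. Then $\mathbb Qm+\mathbb Q\beta_a$ contains no leg root and no $\beta_b$ with $b\ne a$.*

*Proof.* Suppose it contains such a root $\gamma$. Then $|\theta(\gamma)|\le1$ and $\gamma-\theta(\gamma)\theta_a\beta_a\in\mathbb Zm$.

If $\theta(\gamma)=0$, then $\gamma=m$. This is impossible, because $|m|>0$ and $wm>0$.

Otherwise $\gamma=\eta(rm-\beta_a)$ with $\eta=\pm1$ and $r\in\mathbb Z$. The equation $(\gamma,\gamma)=2$ gives $r=0$ or $r=d_a$. If $r=0$, then $\gamma=\beta_a$ must be a leg root, contrary to $d_a>0$.

If $r=d_a$, then $(m,\gamma)=\eta d_a$, and $w\gamma=\eta(d_a\alpha_*-w\beta_a)$ has sign $\eta$. For $\eta=1$, the first fact excludes leg roots and the second excludes the $\beta_b$. For $\eta=-1$, the second fact makes $\gamma$ one of the $\beta_b$, and the first contradicts $d_b>0$. ∎

**Proposition 8.**
$$\kappa(z)=\frac{\prod_{\theta_a\ne0}\bigl(z+\theta_a\lambda(\beta_a)\bigr)^{d_a}}{\prod'(z+\lambda_{ik}-\lambda_{il})^{m_{ikl}}}.$$

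*Proof.* *Poles.* With respect to $V=U_i\oplus\ker\pi_i$, write
$$A_i(z)=\begin{pmatrix}\Lambda_i+z&Q\\0&\Lambda'\end{pmatrix},\qquad e_i(z)=\begin{pmatrix}1&X\\0&0\end{pmatrix}.$$
These commute, so $(\Lambda_i+z)X-X\Lambda'=Q$. Split $Q$ according to the eigenspaces of $\Lambda_i$ and $\Lambda'$. This gives
$$\sum_ie_i(z)=1+\sum\nolimits'\frac{Q_{ikl}}{z+\lambda_{ik}-\lambda_{il}},\qquad\operatorname{rank}Q_{ikl}\le m_{ikl}.$$
The polynomial $\det(1+\sum' y_{ikl}Q_{ikl})$ has constant term $1$ and degree at most $m_{ikl}$ in $y_{ikl}$. Hence
$$\chi(z)=\kappa(z)\prod\nolimits'(z+\lambda_{ik}-\lambda_{il})^{m_{ikl}}$$
is a monic polynomial of degree $\sum' m_{ikl}$. By (3) and Lemma 6, this degree is $\sum_{\theta_a\ne0}d_a$.

*Zeros.* Let $\theta_a\neq0$. Put $z_a=-\theta_a\lambda(\beta_a)$ and $\nu=\lambda+z_a\theta$. Then $\nu(\gamma)=\lambda(\gamma-\theta(\gamma)\theta_a\beta_a)$, so $\nu(\beta_a)=0$. By Lemma 7, $\nu$ vanishes on no leg root and on no other $\beta_b$. Thus the numbers $z_a$ are distinct, $A(z_a)$ is diagonalizable, and the $e_i(z)$ are holomorphic at $z_a$.

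By Lemma 1 and (CB), there is an irreducible tuple $B$ with exponents $\nu$ and multiplicities $\beta_a$. Its chosen eigenspaces satisfy
$$\sum_i\dim U_i(B)=\dim B+\theta_a .$$
Identify $\sum e_i(z_a)$ with the map $E:V\to\bigoplus U_i$, $v\mapsto(e_i(z_a)v)_i$. The map $E$ is defined for $B$ as well, and it commutes with homomorphisms of tuples.

Suppose $\theta_a=1$. Then the $U_i(B)$ are dependent, so $B$ does not embed in $A(z_a)$. By (S) and Schur's lemma, there is a surjection $A(z_a)\to B^{d_a}$. The cokernel of $E$ surjects onto the cokernel of the corresponding map for $B^{d_a}$, which has dimension at least $d_a$.

Suppose $\theta_a=-1$. Then the $U_i(B)$ do not span $B$, so $B$ is not a quotient of $A(z_a)$. By (S), $B^{d_a}$ embeds in $A(z_a)$. Hence $\dim\ker E\ge d_a$.

In both cases $E$ has corank at least $d_a$, so $\chi$ vanishes at $z_a$ to order at least $d_a$. These zeros exhaust the degree of $\chi$. ∎

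We have $\prod_{z=1}^Z(z+c)\sim Z!\,Z^c/\Gamma(1+c)$. The two identities (3) cancel the factorials and the powers of $Z$. Therefore
$$\prod_{z=1}^\infty\kappa(z)=\mathcal G_\theta(\lambda). \tag{6}$$

## 5. The limit, and proof of Theorem A

Give $V$ a Hermitian norm for which the $U_i$ are orthogonal.

**Lemma 9.** *Let $\lambda$ be generic. Suppose that $|t_j|=1$ for $1\le j\le p$, that $x=0$, and that the arcs are radii. If the $\|A_j\|$ are small enough in terms of $t$, then*
$$\lim_{z\to\infty}D_z(0)=\prod_{i\ne j}\Bigl(\frac{-t_j}{t_i-t_j}\Bigr)^{\operatorname{tr}\pi_iA_j}.$$

*Proof.* Fix $i$ and parametrize the radius by $x=t_i(1-s)$, $0\le s\le1$. For $j\ne i$ put $g_j=\frac d{ds}\log(x-t_j)$, and let $R=\sum_{j\ne i}g_jA_j$. Then $H=H_i^{(z)}$ satisfies
$$s\frac{dH}{ds}=-z\sum_{j\ne i}\varphi_j\pi_jH+\mathcal LH,\qquad \mathcal LH=A_iH-H\Lambda_i+sRH,$$
where
$$\varphi_j=1-sg_j=\Bigl(1-\frac{s}{1-t_j/t_i}\Bigr)^{-1}.$$
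The expression in parentheses has real part $1-s/2$. So $\operatorname{Re}\varphi_j\ge c$ on $[0,1]$ for some $c>0$. Put $\varphi_i=0$.

Let $H^\infty:U_i\to U_i$ be the holomorphic solution of
$$s\frac{dH^\infty}{ds}=[\Lambda_i,H^\infty]+s\pi_iRH^\infty,\qquad H^\infty(0)=1 .$$
Put $E=H-H^\infty$ and $F=(1-\pi_i)RH^\infty$. Since $E(0)=0$, variation of constants gives
$$\pi_jE(s)=\int_0^s\exp\Bigl(-z\int_u^s\varphi_j(v)\frac{dv}v\Bigr)\,\pi_j\Bigl(\frac{(\mathcal LE)(u)}u+F(u)\Bigr)du .$$

For $j\neq i$ the exponential has modulus at most $(u/s)^{cz}$. For $j=i$ it equals $1$, and $\pi_iF=0$. So the finite number $M=\sup_{0<s\le1}\|E(s)\|/s$ satisfies
$$M\le p\,\sup\|\mathcal L\|\,M+\frac{p\,\sup\|F\|}{1+cz}.$$
For small $A$ we have $p\sup\|\mathcal L\|\le\frac12$. Hence $M=O(1/z)$.

Thus $\sum_iH_i^{(z)}\pi_i$, evaluated at $x=0$, tends to a block diagonal matrix. Its $i$-th block has determinant $\exp\int_0^1\operatorname{tr}(\pi_iR)\,ds$, which gives the stated limit. ∎

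**Proof of Theorem A.** Part 1 concerns only $m$ and $\theta$, and is Lemma 6.

*Generic exponents.* Part 2 follows from Lemma 4 and Proposition 8 at $z=0$. In the situation of Lemma 9, formula (2) follows from Lemma 5, (6) and Lemma 9.

To remove the smallness assumption, replace $A$ by $\tau A$. This does not change the $\pi_i$, and $\tau\lambda$ is generic for all but countably many $\tau$. Both sides of (2) are meromorphic in $\tau$. They agree for uncountably many small $\tau$, and hence at $\tau=1$.

Next fix $A$ and vary $t$. Both sides of (2) are locally holomorphic in $t$, and they agree on an open subset of the torus $|t_j|=1$. So they agree on a complex neighbourhood of that subset. After translating $x$ to $0$, any system of arcs can be carried to a radial one by an isotopy of the plane fixing $0$. Analytic continuation along the isotopy proves (2) for all positions and arcs.

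*Arbitrary exponents.* Choose a basis adapted to the flag $\operatorname{im}\prod_{l\le k}(A_i-\lambda_{il})$. In it, $A_i$ is block triangular with scalar diagonal blocks $\lambda_{ik}$ of size $m_{ik}$. Let $A_i[\lambda']$ be the matrix obtained by replacing these scalars by $\lambda'_{ik}$, where $\lambda'(m)=0$.

By irreducibility, the map $(X_i)\mapsto\sum_i[X_i,A_i]$ is onto $\mathfrak{sl}(V)$. For $\lambda'$ near $\lambda$, the implicit function theorem therefore gives matrices $g_i$ near $1$ with $\sum_ig_iA_i[\lambda']g_i^{-1}=0$. So $A$ is a limit of tuples with generic exponents and multiplicities $m$.

The projectors $e_i$ vary continuously, so the identity in part 2 passes to the limit. By Lemma 1 and (CB), irreducibility of $A$ implies $\lambda(\beta_a)\ne0$ for all $a$. Hence $\sum e_i$ is invertible. The $U_i$ therefore span $V$, and their sum is direct.

Finally, the $\pi_i$ vary continuously, and under (1) so do the $H_i$. Thus (2) passes to the limit as well. ∎

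## 6. Scalar equations

Take $t_1=0$, $t_2=1$, and $t_j\notin[0,1]$ for $j\ge3$. Let $I_j=\emptyset$ for $j\ge3$.

For rigid $m$, Oshima [O2, §8] constructs a universal Fuchsian operator of order $n$ with the following properties.

* Its leading coefficient is $\prod_{i\ge1}(x-t_i)^n$.
* Its coefficients are polynomials in $x$ and in an array $\mu$ subject to $\mu(m)=n-1$.
* Its exponents at $t_i$ are $\mu_{ik}+s$, $0\le s<m_{ik}$.
* There are no logarithms at $t_i$ if $\mu_{ik}-\mu_{il}\notin\mathbb Z$ for $k\ne l$.

With $x_1=x$ and $x_2=1-x$, normalize the local solutions by
$$u_{iks}=x_i^{\mu_{ik}}\bigl(x_i^s+O(x_i^{m_{ik}})\bigr).$$
They are meromorphic in $\mu$. Expand the $u_{1ks}$ with $k\in I_1$ in the basis at $1$. The determinant of their coefficients on the $u_{2ls'}$ with $l\notin I_2$ is Oshima's generalized connection coefficient $c(\mu)$.

For an index set $J$, let $\Delta_{i,J}$ be the Vandermonde determinant of the numbers $\mu_{ik}+s$ with $k\in J$. Write $\Delta_i$ when $J$ is the full set. Put $y_a=\mu(\beta_a)-|\beta_a|$ and
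$$N_{i,J}=\prod_{k\in J,\ l\notin J}\ \prod_{s=0}^{m_{ikl}-1}\Gamma(\mu_{ik}-\mu_{il}+m_{ik}-s),$$
$$R_\theta=\prod_{\theta_a=1}\prod_{s=1}^{d_a}\Gamma(y_a+s)\ \prod_{\theta_a=-1}\prod_{s=1}^{d_a}\Gamma(1-y_a-s).$$

**Theorem C.** *There is an affine-linear function $\ell$ of $\mu$ such that*
$$c(\mu)=e^{\ell(\mu)}\,\frac{\Delta_{1,I_1}\Delta_{2,I_2}}{\Delta_2}\cdot\frac{N_{1,I_1}N_{2,I_2}}{R_\theta}.$$
*For three singular points, $\ell$ is constant.*

The proof identifies the linear part of $\ell$. We do not compute its constant term, which may depend on $t$.

*Proof.* Identify solutions with their Cauchy data at $x=\frac12$. Put
$$\omega_{i,J}=\Delta_{i,J}^{-1}\bigwedge_{k\in J,\,s}u_{iks},$$
and write $\omega_i$ for the full set. By Liouville's formula, $\omega_i$ is entire in $\mu$ and nowhere zero. By Cramer's rule, we must show that
$$f_\theta=\frac{\omega_{1,I_1}\wedge\omega_{2,I_2}}{\omega_2}\cdot\frac{R_\theta}{N_{1,I_1}N_{2,I_2}}$$
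is the exponential of an affine-linear function.

**Step 1: $\omega_{i,J}/N_{i,J}$ is entire.** Poles can occur only on hyperplanes $\mu_{il}-\mu_{ik}=r\in\mathbb Z$. Take a general transversal disc, with coordinate $\xi=\mu_{il}-\mu_{ik}-r$, and work over $\mathcal O=\mathbb C\{\xi\}$. We drop the index $i$ from $m$ and $\mu$.

Let $M$ be the local monodromy and $q_k=e^{2\pi\sqrt{-1}\mu_k}$. The part $\mathcal S$ of the solution module belonging to $q_k,q_l$ is a direct summand, killed by $(M-q_k)(M-q_l)$. The kernels $\mathcal S_k,\mathcal S_l$ of the two factors are direct summands of ranks $m_k,m_l$. Since $q_k-q_l$ is $\xi$ times a unit, $\xi$ kills $\mathcal S/(\mathcal S_k\oplus\mathcal S_l)$. So this quotient has length $\rho\le\min(m_k,m_l)$.

By Cauchy's formula, each element of $\mathcal S_k$ is $x_i^{\mu_k}$ times a power series with coefficients in $\mathcal O$. Taking the first $m_k$ coefficients defines a map $\mathcal S_k\to\mathcal O^{m_k}$. Let $v_k\ge0$ be the order of its determinant. Then $\bigwedge_su_{iks}$ has a pole of order exactly $v_k$. The blocks other than $k,l$ contribute neither zeros nor poles. Since $\omega_i$ is a unit,
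$$\rho-v_k-v_l=\operatorname{ord}\Delta_i=:o,$$
where $o$ is the size of $\{0,\dots,m_k-1\}\cap\{r,\dots,r+m_l-1\}$.

It follows that $\omega_{i,J}$ has no pole if $J$ contains both or neither of $k,l$. Otherwise we may assume $k\in J$ and $l\notin J$, and the pole has order $v_k$.

If $r+m_l\le m_k$, then at $\xi=0$ no exponent lies in $\mu_k+m_k+\mathbb Z_{\ge0}$. The coefficient map is then injective at $\xi=0$, so $v_k=0$. If $r+m_l>m_k$, then
$$v_k\le\min(m_k,m_l)-o=\#\{0\le s<\min(m_k,m_l):s\ge m_k-r\}.$$
The last number is the order of the pole of $N_{i,J}$.

**Step 2: $f_\theta$ is entire.** The poles of $R_\theta$ lie on hyperplanes $y_a=-h$, with $h\in\mathbb Z$ and $\theta_a\ne0$. Take a point of such a hyperplane outside countably many proper affine subspaces. By Lemma 7, $\mu$ is then non-integral on the leg roots and on all other $\beta_b$. By Lemma 1 and (CB), there is an irreducible representation $B$ with multiplicities $\beta_a$ and eigenvalues $e^{2\pi\sqrt{-1}\mu_{ik}}$.

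Let $W$ be the solution space, and put $n_+=\dim\operatorname{Hom}(B,W)$ and $n_-=\dim\operatorname{Hom}(W,B)$. By (S), $n_++n_-\ge d_a$.

Consider an invariant subspace of $W$ with multiplicities $\gamma$. Its Wronskian has order at $t_i$ at least
$$\sum_k\Bigl(\gamma_{ik}\mu_{ik}+\binom{\gamma_{ik}}2\Bigr)\mp\binom{|\gamma|}2,$$
in the sense that the excess is a nonnegative integer. The minus sign applies at finite points and the plus sign at $\infty$. Summing residues as in Lemma 3 gives
$$\mu(\gamma)-|\gamma|+\tfrac12(\gamma,\gamma)\le0 .$$

Apply this to $\gamma=n_+\beta_a$ and $\gamma=m-n_-\beta_a$. We obtain $n_+(n_+-h)\le0$ and $n_-(n_-+h-d_a)\le0$. Together with $n_++n_-\ge d_a$, these give
$$n_+\ge\min(d_a,h),\qquad n_-\ge\min(d_a,d_a-h).$$

If $\theta_a=1$, the subrepresentation $B^{n_+}$ gives at least $n_+$ independent relations among the chosen local solutions. If $\theta_a=-1$, the quotient $B^{n_-}$ shows that their span has codimension at least $n_-$. In either case $\omega_{1,I_1}\wedge\omega_{2,I_2}$ vanishes along the hyperplane to at least the order of the pole of $R_\theta$.

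**Step 3: $f_\theta$ has no zeros.** The complementary choice $(I_1^c,I_2^c)$ gives the form $-\theta$ on $L$, and $f_{-\theta}$ is also entire.

The entries of $m$ are coprime, so we can fix an integer array $\nu$ with $\nu(m)=n-1$. Put $\lambda=\mu-\nu$. For generic $\lambda$, (CB) shows that the scalar equation and the system with exponents $\lambda$ have isomorphic monodromy.

Let $P_i,P_i'$ be the spaces of local solutions belonging to $I_i,I_i^c$. Writing $[\,,\,]$ for the determinant of chosen bases, put
$$X=\frac{[P_1,P_2]\,[P_1',P_2']}{[P_1,P_1']\,[P_2,P_2']}.$$
This number depends only on the monodromy. The same expression formed from the eigenspaces of $A_1,A_2$ equals $\pm\det(e_1+e_2)$. So Corollary B and Liouville's formula give
$$X=\pm\det(e_1+e_2)\,\mathcal G_\theta\,\mathcal G_{-\theta}\prod_{j\ge3}(1-1/t_j)^{c_j},$$
with $c_j$ independent of $t$. By rigidity $X$ is locally constant in $t_j$, so $c_j=0$. Theorem A(2) and the reflection formula now give
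$$X=\pm\frac{\prod_{\theta_a\ne0}\bigl(\pi^{-1}\sin\pi\mu(\beta_a)\bigr)^{d_a}}{\prod'\bigl(\pi^{-1}\sin\pi(\mu_{ik}-\mu_{il})\bigr)^{m_{ikl}}}.$$

The reflection formula also gives
$$R_\theta R_{-\theta}=\pm\prod_{\theta_a\ne0}\Bigl(\frac\pi{\sin\pi\mu(\beta_a)}\Bigr)^{d_a},$$
$$N_{i,J}N_{i,J^c}=\pm\frac{\Delta_i}{\Delta_{i,J}\Delta_{i,J^c}}\prod_{k\in J,\,l\notin J}\Bigl(\frac\pi{\sin\pi(\mu_{ik}-\mu_{il})}\Bigr)^{m_{ikl}}.$$
For the second identity, group the Vandermonde factors $\mu_{ik}+s-\mu_{il}-s'$ by the value of $\min(s,s')$.

Computing $X$ in the bases $u_{iks}$ and substituting, we obtain $f_\theta f_{-\theta}=\pm\omega_1/\omega_2$. By density this holds for all $\mu$. Hence $f_\theta=e^\ell$ with $\ell$ entire.

**Step 4: $\ell$ is affine-linear.** By (CB), on a small open set we can choose the tuple $A$ as an algebraic function of $\lambda$.

For generic $\lambda$, the isomorphism of monodromies has the form $u=\phi(x)y$. Here $\phi$ is a rational row vector, with poles only at the $t_i$ and of order bounded in terms of $\nu$. Such vectors form a line, defined by linear equations with coefficients algebraic in $\lambda$. After shrinking the open set, we can therefore choose $\phi$ algebraic in $\lambda$.

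Use the coordinates $x_1,x_2$ for the system too. The change from $\phi Y_i$ to the basis $u_{iks}$ involves only finitely many series coefficients, so it is algebraic in $\lambda$. The gamma factors in Theorem C differ from those of $\mathcal G_\theta(\lambda)$ by integer shifts of their arguments. Corollary B therefore gives
$$f_\theta=\psi\,e^{\ell_0},\qquad \ell_0=\sum_{j\ge3}\operatorname{tr}(\pi_1A_j)\log(1-1/t_j),$$
with $\psi$ and $\ell_0$ algebraic in $\lambda$.

The coefficients of $d\ell=d\psi/\psi+d\ell_0$ are entire and algebraic, hence polynomial. So $\ell-\ell_0$ and its exponential are both algebraic, which forces $\ell-\ell_0$ to be constant. Thus $\ell_0$ is a polynomial in $\lambda$. By the uniqueness in (CB), scaling $A$ shows that $\ell_0$ is homogeneous of degree one, so it is linear. It is zero when $p=2$. ∎
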